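# Sharp bounds for the probability of ruin of a general Lévy insurance risk process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the discounted ruin probability of a Lévy insurance risk process, up to a constant factor, at every initial reserve. The hypothesis is that the tail of the claims is log-convex up to a factor $A$ on each interval $[x,4x]$. This covers the usual models from exponential to Pareto claims. The ruin probability is then comparable to the sum of a Cramér–Lundberg term and a single claim term, with constants depending on $A$ alone. One formula thus applies in the small claims, convolution equivalent, subexponential and heavy traffic regimes, and in the transitions between them. The ratio of its two terms gives necessary and sufficient conditions for ruin to be caused by small claims, or by one claim. As an application we find exact asymptotics, the ruin time and the path to ruin near the premium rate that separates the Cramér and convolution equivalent models.

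## 1. Introduction

Let $X$ be a real Lévy process starting at $0$, with Gaussian coefficient $\sigma^2$ and Lévy measure $\Pi$, and put $\overline\Pi(x)=\Pi((x,\infty))$ for $x>0$. In insurance, $X_t$ stands for claims less income up to time $t$. A company holding the reserve $u$ is ruined at $\tau(u)=\inf\{t:X_t>u\}$. We study
$$\psi(u)=E\big[e^{-q\tau(u)};\tau(u)<\infty\big],\qquad q\ge0 .$$
For $q=0$ this is the probability of ruin. As a function of $q$ it determines the law of the ruin time.

The asymptotic theory has three branches.

- If $Ee^{\alpha X_1}=1$ and $EX_1e^{\alpha X_1}<\infty$ for some $\alpha>0$, the ruin probability has order $e^{-\alpha u}$ [4], and ruin comes from an accumulation of small claims [1].
- For subexponential claims it has the order of the integrated tail [11], and one claim is responsible [2].
- If $\overline\Pi$ is convolution equivalent of index $\alpha>0$ and $Ee^{\alpha X_1}<1$, it has order $\overline\Pi(u)$ [19]. Griffin and Maller [15] showed that the path then follows an Esscher transform for an exponential time and jumps to a neighbourhood of $u$.

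Each of these is a limit theorem for a fixed process. They do not say which description applies at a given reserve, and an arbitrarily small change in the model can move it from one branch to another. Griffin and Maller point out that a change of premium alone turns the third model into the first, with very different paths. Griffin [14] explained why the two models nevertheless have similar overshoots.

Uniform approximations are known for subexponential claims in heavy traffic, under moment and regularity conditions; see Olvera-Cravioto, Blanchet and Glynn [21], Olvera-Cravioto and Glynn [22], Blanchet and Lam [6], and Denisov and Kugler [8]. Those of [6, 8] combine a truncated Lundberg exponent with a big jump term, and are the closest predecessors of our formula. Nonasymptotic bounds, many of them also based on truncation, appear in [7, 9, 17, 18, 20]. We know of no earlier upper and lower bounds which match at all reserves and premium rates across the three branches.

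We prove such bounds under the following condition, in which $A\ge1$:
$$\overline\Pi\big(sx+(1-s)y\big)\le A\,\overline\Pi(x)^s\,\overline\Pi(y)^{1-s},\qquad 0<x<y\le4x,\quad 0<s<1. \tag{H}$$

Log-convex functions satisfy (H) with $A=1$. A function which changes by a bounded factor on each interval $[x,4x]$ satisfies (H), as does a product of two functions satisfying (H). For compound Poisson claims it therefore suffices that the tail be comparable at infinity to a regularly varying function times $e^{-Q}$, with $Q$ eventually concave. This includes the phase-type, gamma, inverse Gaussian, Pareto, lognormal and heavy-tailed Weibull laws. Gamma, inverse Gaussian and tempered stable processes are also covered. The constant $A$ is unaffected by the claim frequency, the premium, the Gaussian part, the negative jumps and $q$.

The results have the following limits. Condition (H) excludes bounded claims and some irregular convolution equivalent tails. Our uniform estimate concerns an exponential or infinite horizon; for a deterministic horizon it gives only the upper bound that follows from $P(\tau(u)\le t)\le e^{qt}\psi(u)$. The constants are not optimized.

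## 2. Ladder heights and notation

We assume throughout that $-X$ is not a subordinator, and that $X_t\to-\infty$ a.s. when $q=0$. Write $\overline X$ and $\underline X$ for the running supremum and infimum. Let $\mathbf e(q)$ be an independent exponential time of rate $q$, with $\mathbf e(0)=\infty$. Put
$$M=\overline X_{\mathbf e(q)},\qquad P^{(u)}=P(\,\cdot\mid M>u),$$
so that $\psi(u)=P(M>u)$. Let $D$ be the largest jump of $\overline X$ before $\mathbf e(q)$, with $D=0$ if there is none.

Indexed by local time at the maximum, $\overline X$ up to $\mathbf e(q)$ is a subordinator $H$ run to an independent exponential time $\zeta$; see [3, Chapter VI]. Normalize local time so that $E\zeta=1$. Let $d$ be the drift of $H$, $G$ its Lévy measure, and $g(x)=G((x,\infty))$. The law $U$ of $M=H_\zeta$ has Laplace transform $1/\phi$, where
$$\phi(\lambda)=1+\lambda\Big(d+\int_0^\infty e^{-\lambda x}g(x)\,dx\Big). \tag{2.1}$$

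The expected number of jumps of $H$ larger than $x$ before $\zeta$ is $g(x)$. Computing the same number from $X$ by compensation and duality gives Vigon's formula [24]:
$$g(x)=E\int_0^\infty e^{-qt}\,\overline\Pi(x-\underline X_t)\,dt. \tag{2.2}$$
By Hölder's inequality, $g$ inherits (H), with the same $A$.

If $X$ has no negative jumps and is not a subordinator, these quantities are elementary [3, Chapter VII]. With $\Phi$ the largest root of $\log Ee^{-\Phi X_1}=q$,
$$d=\frac{\Phi\sigma^2}{2q},\qquad g(x)=\frac\Phi q\int_0^\infty e^{-\Phi y}\,\overline\Pi(x+y)\,dy,$$
where $\Phi/q$ is read as $1/|EX_1|$ when $q=0$.

Given $u>0$, put $b=u/2$ and replace each jump $x$ of $H$ by $x\wedge b$. Denote the resulting analogues of $M,U,G,\phi$ by $M_b,U_b,G_b,\phi_b$. Thus $\phi_b$ is (2.1) with the integral stopped at $b$, and $U_b=U$ on $[0,b)$. Define $\gamma>0$ and $m$ by
$$\gamma\Big(d+\int_0^be^{\gamma x}g(x)\,dx\Big)=1,\qquad m=d+\int_0^b(1+\gamma x)e^{\gamma x}g(x)\,dx. \tag{2.3}$$
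The function $\lambda\mapsto\phi_b(\lambda-\gamma)$ is the Laplace exponent of the unkilled subordinator with drift $d$ and Lévy measure $e^{\gamma x}G_b(dx)$. Hence
$$\nu[0,z]=\phi_b(1/z-\gamma)^{-2},\qquad z>0,$$
defines a measure on $[0,\infty)$. The two terms of our estimate are
$$\Psi_0(u)=\frac{e^{-\gamma u}}{\gamma m},\qquad \Psi_1(u)=\int_{[0,b)}g(u-z)e^{-\gamma z}\,\nu(dz). \tag{2.4}$$
The first is the Cramér–Lundberg approximation for the capped process. Neither term involves a convolution power or a Laplace inversion.

## 3. Main results

**Theorem 3.1 (Two-sided estimate).** *For each $A\ge1$ there is $C_A<\infty$ such that, for every Lévy process satisfying* (H), *every $q\ge0$ and every $u>0$,*
$$C_A^{-1}\big(\Psi_0(u)+\Psi_1(u)\big)\le\psi(u)\le C_A\big(\Psi_0(u)+\Psi_1(u)\big).$$

In particular, one absolute constant serves for all claim distributions with decreasing failure rate. The maximum of a random walk is the maximum of a compound Poisson process, so the theorem also applies to ultimate ruin in the Sparre Andersen model and to the GI/GI/1 waiting time.

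**Remark 3.1.** Some hypothesis is needed for each inequality. For a unit rate Poisson process and $u>2$, we have $\Psi_1=0$ and
$$\psi/\Psi_0=q^{-1}(1+q)^{u-\lfloor u\rfloor}\log(1+q).$$
This is bounded neither above nor away from zero.

The two terms correspond to two ways of being ruined. In the next result the process and the discount rate may vary arbitrarily with the reserve.

**Theorem 3.2 (Mechanism of ruin).** *Consider any sequence of triples $(X,q,u)$ satisfying* (H) *with the same $A$, along which $\psi(u)\to0$. Then:*

(i) *$D/u\to0$ in $P^{(u)}$-probability if and only if $\Psi_1/\Psi_0\to0$;*

(ii) *$(M-D)/u\to0$ in $P^{(u)}$-probability if and only if $\Psi_1/\Psi_0\to\infty$.*

We apply these estimates to the change of premium considered in [15]. Fix $X$ satisfying (H) and, for some $\alpha>0$ and $a\in(0,1)\cup(1,\infty)$,
$$Ee^{\alpha X_1}=1,\qquad \overline\Pi(x)=e^{-\alpha x}\ell(x),\quad \ell\text{ regularly varying at }\infty\text{ with index }-1-a. \tag{3.1}$$
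Under (3.1), condition (H) restricts only the small jumps. In the next two theorems $\psi$, $\tau$ and $P^{(u)}$ refer to $X^r_t=X_t-rt$, where $r\ge0$. Let $\Lambda(s)=\log Ee^{sX_1}$ and
$$\beta=\alpha r+q,\qquad \chi=E\int_0^\infty e^{-qt+\alpha\underline X^r_t}\,dt,\qquad T=\frac{-1}{\Lambda(\alpha-1/u)}.$$

For $a>1$ put $\mu=\Lambda'(\alpha-)\in(0,\infty)$. For $a<1$ and $\kappa\ge0$ put $w_\kappa(z)=z^{a-1}E_{a,a}(-\kappa z^a)$, where $E_{a,a}$ is the Mittag-Leffler function. We use the standard facts [13] that $w_\kappa$ is positive, has Laplace transform $1/(\kappa+s^a)$, and satisfies
$$w_\kappa(1)\sim\frac{a}{\Gamma(1-a)\kappa^2},\qquad\kappa\to\infty. \tag{3.2}$$

**Theorem 3.3 (Uniform asymptotics).** *Assume* (H) *and* (3.1). *As $u\to\infty$, uniformly in $r,q\in[0,1]$,*
$$\chi e^{\alpha u}\psi(u)\sim\begin{cases}\dfrac{T}{\alpha u}\,E_{a,a}(-\beta T),&a<1,\\[2ex] \dfrac{e^{-\beta u/\mu}}{\alpha\mu}+\dfrac{\ell(u)}{(\beta+1/u)^2},&a>1.\end{cases}$$

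For fixed $r>0$ and $q=0$, both lines reduce to the estimate $\psi(u)\sim\overline\Pi(u)/(\chi\beta^2)$ of [19].

**Theorem 3.4 (Ruin near the critical premium).** *Assume* (H) *and* (3.1). *Let $q=0$ and $r=r(u)\to0$, and write $\tau=\tau(u)$. Let $\zeta_1,\zeta_2$ be independent standard exponential variables. The following hold under $P^{(u)}$ as $u\to\infty$.*

(i) *Suppose $a<1$ and $\beta T\to\kappa<\infty$. Then $\tau/T$ converges to the law with Laplace transform $w_{\kappa+s}(1)/w_\kappa(1)$. Let $Y$ be the subordinator with exponent $s^a$. For $t>0$ and bounded continuous $F$ on Skorohod space over $[0,t]$,*
$$E^{(u)}\big[F(X^r_{T\cdot}/u);\tau>tT\big]\to E\Big[F(Y)\,e^{-\kappa t}\,\frac{w_\kappa(1-Y_t)}{w_\kappa(1)};Y_t<1\Big]. \tag{3.3}$$

(ii) *If $a<1$ and $\beta T\to\infty$, then $\beta\tau\Rightarrow\zeta_1+\zeta_2$.*

(iii) *Suppose $a>1$ and, for some $y\in\mathbb R$,*
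$$\beta u/\mu=L_u+2\log L_u+y+o(1),\qquad L_u=\log\frac{\mu}{\alpha u^2\ell(u)} .$$
*Then the event $\mathcal A=\{\tau>u/(2\mu)\}$ has limiting probability $\pi=1/(1+e^y)$. Given $\mathcal A$, in probability,*
$$\tau/u\to1/\mu,\qquad \sup_{t\le su}|X^r_t-\mu t|/u\to0\quad\text{for each }s<1/\mu .$$
*Given $\mathcal A^c$, with $\rho$ the time of the first jump exceeding $u/2$,*
$$\beta\big(\rho,\;X^r_{\rho-},\;u-X^r_\rho,\;\tau-\rho\big)\Rightarrow(\zeta_1,\;\mu\zeta_1,\;\mu\zeta_2,\;\zeta_2).$$

In (iii) the linear path of [1] and the single jump path of [15] coexist. In (i) a conditioned stable subordinator takes their place. The case $a<1$ parallels finite size scaling for pinning models, studied by Sohier [23]. The logarithmic threshold for $a>1$ parallels the heavy traffic transition of [21].

## 4. Proof of the two-sided estimate

In Sections 4 and 5, the positive constants $c,C$, and those implicit in $\asymp$, depend only on $A$ unless stated otherwise. Put
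$$\Delta=1/\gamma,\qquad k(x)=e^{\gamma x}g(x),\qquad \overline k(x)=\int_{x\wedge b}^bk(y)\,dy,\qquad \xi(x)=xk(x)\mathbf 1_{\{0<x<b\}} .$$
The function $k$ satisfies (H). By (2.3), $d+\int_0^bk=\Delta$, so $\gamma\overline k\le1$. Define
$$m(z)=d+\int_0^{z\wedge b}\big(k+\gamma\overline k\big)(x)\,dx .$$
The integrand is the tail of $e^{\gamma x}G_b(dx)$, so $m(\cdot)$ is concave. Also
$$m(z)\le\Delta+z,\qquad m(z)=m=\Delta+\gamma\int_0^bxk(x)\,dx\quad\text{for }z\ge b. \tag{4.1}$$
Finally, let
$$V(dz)=e^{\gamma z}U_b(dz),\qquad W=V*V,\qquad p(z)=e^{\gamma z}P(M_b>z),\quad z\in\mathbb R .$$
Convolutions evaluated at $z$ are taken over $[0,z]$.

**Lemma 4.1.** *For $z>0$,*
$$\frac z{m(z)}\le V[0,z]\le\frac{2z}{m(z)},\qquad W[0,z]\asymp\nu[0,z]\asymp\frac{z^2}{m(z)^2}, \tag{4.2}$$
$$e^{-\gamma b}\le p(z)\le1,\qquad \gamma\int_0^zp\le V[0,z], \tag{4.3}$$
$$zp(z)=p*p(z)+W*\xi(z), \tag{4.4}$$
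$$V[0,z]=V*p(z)+\gamma\,W*\overline k(z). \tag{4.5}$$
*For all real $x,z$ and $0\le y\le\Delta$,*
$$p(x)p(z)\le p(x+z),\qquad p(z+y)\le e\,p(z),\qquad V(z,z+\Delta]\le e\,p(z). \tag{4.6}$$

*Proof.* Put $N(\lambda)=d+\int_0^be^{-\lambda x}k(x)\,dx$ and $\tilde\phi(\lambda)=\phi_b(\lambda-\gamma)=1+(\lambda-\gamma)N(\lambda)$. The Laplace transforms of $V$, $p$, $\overline k$, $\xi$ and $m(\cdot)$ are, respectively,
$$1/\tilde\phi,\qquad N/\tilde\phi,\qquad (\Delta-N)/\lambda,\qquad -N',\qquad \tilde\phi/\lambda^2 .$$

Thus $V*m(z)=z$. Using this at $z$ and at $2z$ gives the classical bounds on $V[0,z]$. The rest of (4.2) follows from $V[0,z/2]^2\le W[0,z]\le V[0,z]^2$ and $(1-e^{-1})m(z)\le z\tilde\phi(1/z)\le m(z)$.

Direct calculation gives
$$-\Big(\frac N{\tilde\phi}\Big)'=\frac{N^2-N'}{\tilde\phi^2},\qquad \frac N{\tilde\phi^2}+\frac{\gamma(\Delta-N)}{\lambda\tilde\phi^2}=\frac1{\lambda\tilde\phi}.$$
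This proves (4.4) and (4.5) almost everywhere, and right continuity extends them to all $z>0$.

If $H^b$ is the capped subordinator, $e^{\gamma H^b_t}\mathbf 1_{\{t<\zeta\}}$ is a martingale. Stopping it on passage over $z$, where the overshoot is at most $b$, gives the first part of (4.3). The second part follows from $\gamma\int_0^zp=V[0,z]+p(z)-1$. The first inequality in (4.6) is the strong Markov property when $x,z\ge0$, and follows from monotonicity of $P(M_b>\cdot)$ otherwise. The other two are immediate from the definitions. ∎

The ratio of $p(u)$ to $1/(\gamma m)$ will be controlled by
$$\Omega=\frac\gamma m\int_0^{1.1b}xk(x)\,dx,$$
which measures the growth of $k$ just beyond the cap. We then show that if $\Omega$ is large, ruin by a single jump is much more likely than ruin of the capped process.

The next lemma bounds a Lévy density by a tail divided by $x$, in the spirit of the condition in Doney's local renewal theorem [10]. No regular variation is assumed.

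**Lemma 4.2.** *Let $S=\sup_{z>0}\gamma m(z)p(z)$. Then $S\le C(1+\Omega)^2$, and*
$$W(z,z+\Delta]\le CS\,\frac{\Delta v}{m(v)^2}\qquad\text{if }v\ge4\Delta\text{ and }v/2\le z\le v. \tag{4.7}$$

*Proof.* By (4.3), $S\le\gamma m<\infty$. If two nonnegative numbers have sum in $(z,z+\Delta]$, the smaller one, $y$, satisfies $y\le v$ and $z-y\ge v/8$. By (4.6) and concavity of $m(\cdot)$,
$$V(z-y,z-y+\Delta]\le 8eS\Delta/m(v).$$
Multiplying by $2V[0,v]$ proves (4.7).

By (H), $k(x)\le\frac A2\big(k(x-y)+k(x+y)\big)$ for $0<y<x/10$. Averaging over $y$ gives
$$\gamma\xi(x)\le\eta(x):=5A\gamma\,\mathbf 1_{\{x<b\}}\int_{0.9x}^{1.1b}k .$$
The function $\eta$ is nonincreasing and is at most $5A\big(\gamma\overline k(0.9x)+\mathbf 1_{\{x<b\}}\Omega m/b\big)$. Since $(z\wedge b)m/b\le m(z)$,
$$\int_0^z\eta\le Km(z),\qquad K=6A(1+\Omega). \tag{4.8}$$
Also $\gamma\xi\le e$ on $[0,\Delta]$, because $xg(x)\le\int_0^xg\le\Delta$ for $x<b$.

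Fix $v>0$ and $0<\varepsilon\le1/4$. If $\varepsilon m(v)\le2\Delta$, then $\gamma m(v)p(v)\le2/\varepsilon$. Otherwise let $x_0$ be the smallest solution of $m(x_0)=\varepsilon m(v)$. By (4.1) and concavity, $\Delta<x_0\le\varepsilon v$. We estimate three contributions to (4.4) at $v$.

First, by (4.2) and (4.3),
$$\gamma\,p*p(v)\le2\sup_{[v/2,v]}p\cdot\gamma\int_0^vp\le\frac{4S\Delta}{m(v)}\cdot\frac{2v}{m(v)}\le\frac{4\varepsilon Sv}{m(v)} .$$

Second, cover $[0,x_0)$ by the cells $[j\Delta,(j+1)\Delta)$, $0\le j<\gamma x_0$. They lie in $[0,v/2]$. The suprema of $\gamma\xi$ over these cells have sum at most $e+\gamma Km(x_0)\le C\gamma K\varepsilon m(v)$. So (4.7) gives
$$\gamma\,W*\big(\xi\mathbf 1_{[0,x_0)}\big)(v)\le CK\varepsilon S\,v/m(v).$$

Third, by the strong Markov property an interval of length $x_0$ has $V$-measure at most $V[0,x_0]$. Hence, for $z\le v$,
$$V*\big(\eta\mathbf 1_{[x_0,\infty)}\big)(z)\le V[0,x_0]\sum_{1\le j\le v/x_0}\eta(jx_0)\le\frac{2x_0}{m(x_0)}\cdot\frac{Km(v)}{x_0}=\frac{2K}\varepsilon .$$
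Convolving once more with $V$ bounds the rest of $\gamma W*\xi(v)$ by $4Kv/(\varepsilon m(v))$.

Combining the estimates and taking the supremum over $v$, we obtain $S\le CK\varepsilon S+CK/\varepsilon$. Choosing $\varepsilon$ to be a small multiple of $1/K$ gives $S\le CK^2$. ∎

**Lemma 4.3.** *If $\Omega\le\Omega_0$, then $p(u)\ge c/(\gamma m)$, where $c>0$ depends only on $A$ and $\Omega_0$.*

*Proof.* We first show that for each $\delta>0$ there are a constant $L'=L'(A,\Omega_0,\delta)$ and a nonincreasing function $R\ge0$, vanishing on $[b,\infty)$, such that
$$\overline k\le L'\xi+R\ \text{ on }(0,\infty),\qquad \gamma\int_0^bR\le\delta m. \tag{4.9}$$

Take $L\ge1$ and an integer $n\ge1$. Call $y$ good if $k(1.1y)\le Lk(y)$, and bad otherwise. If $y/1.1\le x<y$, then $y=sx+(1-s)1.1y$ with $s\ge1/2$. For good $y$, (H) therefore gives $k(y)\le A^2Lk(x)$. In particular, $y/1.1$ is good with $A^2L$ in place of $L$. Iterating,
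$$k(y)\le(A^{2n}L)^nk(x)\qquad\text{for good }y\text{ and }1.1^{-n}y\le x\le y .$$
The first part of (4.9) now holds with $L'=(1.1A^{2n}L)^n$ and
$$R(x)=\int_{x\wedge b}^bk(y)\big(\mathbf 1_{\{y\text{ bad}\}}+\mathbf 1_{\{y>1.1^nx\}}\big)\,dy .$$
Moreover,
$$\gamma\int_0^bR\le\frac\gamma L\int_0^byk(1.1y)\,dy+1.1^{-n}\gamma\int_0^byk(y)\,dy\le\Big(\frac{\Omega_0}L+1.1^{-n}\Big)m .$$
Taking $L$ and $n$ large proves (4.9).

If $\gamma b<1$, the lemma follows from (4.3) and $\gamma m\ge1$. So assume $b\ge\Delta$ and put $v=u+2\Delta$. We bound the right side of (4.5) at $v$.

Splitting $[0,v]$ into cells $(j\Delta,(j+1)\Delta]$, $j\ge-1$, and using (4.6), we have for real $z$
$$\int_{[0,v]}p(z-y)\,V(dy)\le e^2(\gamma v+2)\,p(z-\Delta).$$
Take $z=v$, and then $z=v-\Delta$ together with the last part of (4.6). This gives
$$V*p(v)+W(v-\Delta,v]\le C\gamma u\,p(u).$$
Since $\gamma\overline k\le1$, this also accounts for the arguments of $\overline k$ in $[0,\Delta)$.

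For the other arguments use (4.9). By (4.4) and (4.6), $\gamma W*\xi(v)\le\gamma vp(v)\le C\gamma up(u)$. By (4.7),
$$\gamma\,W*\big(R\mathbf 1_{[\Delta,\infty)}\big)(v)\le\gamma\sum_{1\le j\le\gamma b}R(j\Delta)\,\frac{CS\Delta u}{m^2}\le CS\delta\,\frac um .$$
Consequently
$$u/m\le V[0,v]\le C(1+L')\,\gamma u\,p(u)+CS\delta\,u/m .$$
By Lemma 4.2 we may choose $\delta=\delta(A,\Omega_0)$ with $CS\delta\le1/2$, and the result follows. ∎

We now restore the large jumps. Put
$$B=P(M>u,\ M-D<b),\qquad k_0=\frac m{\gamma b^2}.$$
Then
$$k_0\,b^2/m^2=e^{\gamma u}\Psi_0,\qquad \int_0^bxk(x)\,dx\le k_0b^2. \tag{4.10}$$
In particular, we can fix $x_1\in[0.9b,b)$ with $k(x_1)\le11k_0$.

**Lemma 4.4.** *We have*
$$B=e^{-\gamma u}\int_{[0,b)}k(u-z)\,W(dz),\qquad P(M_b>u)\le\psi(u)-B\le P(M_b\ge u), \tag{4.11}$$
*and*
$$\Omega^3\le C(1+B/\Psi_0),\qquad \Psi_0+B\asymp\Psi_0+\Psi_1. \tag{4.12}$$

*Proof.* On $\{M>u\}$, a jump $x$ with $M-x<b$ exceeds $b$ and is unique. Count such jumps by the Mecke formula, noting that $E[\zeta;H_\zeta\in dz]=U*U(dz)$. This gives $B=\int_{[0,b)}g(u-z)\,U*U(dz)$, which is the stated expression.

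If $M_b>u$, then $M>u$ and $M-D\ge M_b-b>b$. Conversely, suppose $M>u$ and $M-D\ge b$. Either $D\le b$ and $M_b=M$, or $D>b$ and $M_b\ge b+b\wedge(M-D)=u$. This proves (4.11).

For the bound on $\Omega$ we may assume $\Omega\ge11A$. Since $\int_b^{1.1b}xk\ge(\Omega-1)k_0b^2$, there is $x_2\in[b,1.1b]$ with $k(x_2)\ge\Omega k_0$. For $x\in[1.5b,2b]$ write $x_2=(1-s)x_1+sx$, where $0<s\le1/3$. By (H),
$$k(x)\ge11k_0\Big(\frac\Omega{11A}\Big)^{1/s}\ge c\,\Omega^3k_0 .$$
Hence $B\ge c\,e^{-\gamma u}\Omega^3k_0W[0,b/2]\ge c\,\Omega^3\Psi_0$, by (4.2) and (4.10).

Finally, let $k^*(z)=\sup_{[b,u-z]}k$ for $0\le z<b$. This function is nonincreasing, so by (4.2) its integrals over $[0,b)$ against $W$ and $\nu$ are comparable. Applying (H) between $x_1$ and $u-z$ gives
$$k(u-z)\le k^*(z)\le Ak(u-z)+11Ak_0. \tag{4.13}$$
The constant term has integral at most $Ce^{\gamma u}\Psi_0$ against either measure. Since $\Psi_1=e^{-\gamma u}\int_{[0,b)}k(u-z)\nu(dz)$, the last assertion follows. ∎

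*Proof of Theorem 3.1.* Lemma 4.2, applied as $z\uparrow u$, gives $P(M_b\ge u)\le S\Psi_0$. With Lemma 4.4 this yields
$$0\le\psi(u)-B\le C(1+B/\Psi_0)^{2/3}\,\Psi_0. \tag{4.14}$$
Thus $B\le\psi(u)\le C(\Psi_0+B)$. If $B\le\Psi_0$, then $\Omega\le C$, and Lemma 4.3 gives $\psi(u)\ge c\Psi_0$. In every case, therefore,
$$\psi(u)\asymp\Psi_0+B\asymp\Psi_0+\Psi_1.\qquad∎$$

**Remark 4.1.** Suppose that $0\le\alpha\le\gamma$ and that $e^{\alpha x}g(x)$ changes by at most a factor $A$ on $[b,u]$. Then
$$\psi(u)\asymp\Psi_0(u)+\frac{g(u)}{\phi_b(1/u-\alpha)^2}.$$
Indeed, $B\asymp g(u)\int_{[0,b)}e^{\alpha z}\,U_b*U_b(dz)$. The proof of (4.2) applies to the killed subordinator with exponent $\phi_b(\cdot-\alpha)$, once its killing rate is added to its Lévy tail. The second term is a nonasymptotic form of the convolution equivalent estimate $g(u)/\phi(-\alpha)^2$.

## 5. The mechanism of ruin

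*Proof of Theorem 3.2.* By (4.3), $\psi(u)\ge e^{-3\gamma u/2}$, so $\gamma u\to\infty$. Fix $\varepsilon\in(0,1)$.

(i) Suppose that $B/\Psi_0\to0$ or that $\Psi_1/\Psi_0\to0$. By (4.2) and (4.10) there is $y\in(b,u]$ with $k(y)=o(k_0)$. By (4.10), some point of $[y/4,y/3]$ has $k=O(k_0)$. Applying (H) between these two points shows that $k=o(k_0)$ uniformly on $[y/2,y]$. Repeating this finitely many times gives
$$\sup_{[\varepsilon b,y]}k=o(k_0). \tag{5.1}$$
Using $y$ in place of $x_1$, we can now replace $11Ak_0$ by $o(k_0)$ in (4.13). It follows that $B/\Psi_0\to0$ and $\Psi_1/\Psi_0\to0$ are equivalent.

If $D/u\to0$ in $P^{(u)}$-probability, then $B/\psi(u)\to0$, since $D>b$ on the event defining $B$. As $\psi(u)\asymp\Psi_0+B$, this gives $B/\Psi_0\to0$.

Conversely, suppose $B/\Psi_0\to0$. The proof of (4.11) shows that
$$P(D>\varepsilon b,\ M>u)\le B+P(D>\varepsilon b,\ M_b\ge u).$$
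By the Mecke formula, the last probability is at most
$$\int G_b\{x>\varepsilon b:x\ge u-z\}\,U_b*U_b(dz)\le e^{-\gamma u}\sup_{[\varepsilon b,b]}k\,\int e^{-\gamma(z-u)^+}W(dz).$$
Once $\gamma u\ge1$, the integral on the right is at most $e\int e^{-z/u}W(dz)=e\,\nu[0,u]\le Cb^2/m^2$. By (5.1) and (4.10), the whole expression is $o(\Psi_0)$. This proves (i).

(ii) Suppose $\Psi_1/\Psi_0\to\infty$. Then $B/\Psi_0\to\infty$ by (4.12), and $\psi(u)\sim B$ by (4.14). Since $W[0,\varepsilon b/2]\ge(\varepsilon b/(4m))^2$, there is $x_3\in[u-\varepsilon b/2,u]$ with $k(x_3)\le C_\varepsilon k_0B/\Psi_0$. Applying (H) between $x_1$ and $x_3$ gives
$$\sup_{[b,\,u-\varepsilon b]}k\le C_\varepsilon k_0\,(B/\Psi_0)^{1-\varepsilon/3}.$$
Therefore
$$P(M>u,\ \varepsilon b\le M-D<b)=e^{-\gamma u}\int_{[\varepsilon b,b)}k(u-z)\,W(dz)=o(B).$$
Hence $(M-D)/u\to0$ in $P^{(u)}$-probability.

If instead $\Psi_1/\Psi_0$ is bounded along a subsequence, then so is $\Omega$, by (4.12). Along that subsequence, (4.11), Lemma 4.3 and Theorem 3.1 show that $P^{(u)}(M-D\ge b)$ is bounded away from zero. ∎

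## 6. The critical premium

Constants may now depend on $X$, but not on $u$ or on $r,q\in[0,1]$. We use the standard theory of regular variation [5]. We also need the following known version of Blackwell's theorem; see [16]. The argument is Feller's [12, Chapter XI].

**Lemma 6.1.** *Let distributions $F_n$ on $[0,\infty)$ converge weakly to a nonarithmetic $F$, and let their means converge to the finite mean $m_F$ of $F$. Put $R_n=\sum_{j\ge0}F_n^{*j}$. Then $R_n[z,z+1]$ is bounded uniformly in $z$ and large $n$, and $R_n(u_n+dz)\to dz/m_F$ vaguely whenever $u_n\to\infty$.*

*Proof.* We have $R_n[z,z+1]\le R_n[0,1]\le e/(1-\int e^{-x}F_n(dx))$, which is bounded for large $n$. Any vague subsequential limit $R$ of the translated measures satisfies $R=R*F$. By the Choquet–Deny theorem it is a multiple of Lebesgue measure. The $F_n$ are uniformly integrable, so we may pass to the limit in $\int_{[0,u_n]}\overline F_n(u_n-z)R_n(dz)=1$. This identifies the multiple as $1/m_F$. ∎

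*Proof of Theorem 3.3.* It suffices to consider sequences along which $\beta T\to\kappa\in[0,\infty]$, passing to further subsequences when needed. Put
$$f(z)=e^{\alpha z}\psi(z),\qquad h(x)=e^{\alpha x}g(x),\qquad V_\alpha(dz)=e^{\alpha z}U(dz).$$

*Step 1: the ladder process.* Define $\chi(s)$ as $\chi$, with $s$ in place of $\alpha$. For $s\ge\alpha/2$ we have $Ee^{s\underline X^r_t}\le e^{t\Lambda(\alpha/2)}$, and $\Lambda(\alpha/2)<0$. Hence $\chi(s)$ is continuous in $(r,q)$. For $s\in[3\alpha/4,\alpha]$, the quantities $\chi(s)$, $1/\chi(s)$ and $|\chi'(s)|$ are uniformly bounded. The Wiener–Hopf factorization, with a monotone limit when $q=0$, reads
$$\phi(-s)=\chi(s)\big(q+rs-\Lambda(s)\big),\qquad0<s\le\alpha. \tag{6.1}$$
In particular, $\alpha(d+\int_0^\infty h)=1-\chi\beta\le1$, and so $xh(x)\le e^{\alpha x}/\alpha$. By (2.2), the bound on $\chi(\alpha/2)$ and the regular variation of $\ell$,
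$$h(x)\sim\chi\ell(x)\quad\text{as }x\to\infty,\text{ uniformly in }r,q. \tag{6.2}$$

We have $T\sim u/\mu$ if $a>1$. If $a<1$, the tail of $e^{\alpha x}\Pi(dx)$ is asymptotic to $\alpha x\ell(x)/a$, and so
$$T\sim\frac a{\alpha\Gamma(1-a)\,u\ell(u)} . \tag{6.3}$$
Since $r\le\beta/\alpha$, (6.1) gives, for $s>0$,
$$\int e^{-sz/u}\,V_\alpha(dz)\sim\frac1{\chi\,(\beta+s^{a\wedge1}/T)}. \tag{6.4}$$
Thus $V_\alpha[0,u]=O(T)$. If $\kappa=\infty$, the probability measure $\chi\beta V_\alpha(u\,dz)$ converges to $\delta_0$. Since $e^{\alpha u}B=\int_{[0,b)}h(u-z)\,V_\alpha*V_\alpha(dz)$, we obtain
$$e^{\alpha u}B=O(\ell(u)T^2),\qquad\text{and}\qquad e^{\alpha u}B\sim\frac{\ell(u)}{\chi\beta^2}\ \text{ if }\kappa=\infty. \tag{6.5}$$

Write $\gamma=\alpha+\theta$. Then $\theta>0$, because $\phi_b(-\alpha)>\phi(-\alpha)\ge0$. Also $\theta=O(u^{-1}\log u)$, because $\int_{b/2}^be^{\theta x}h\le1/\alpha$. Comparing (2.3) with (6.1) at $s=\alpha$ gives
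$$\chi\beta+\alpha\int_b^\infty h=\frac\theta\gamma+\alpha\int_0^b(e^{\theta x}-1)h(x)\,dx. \tag{6.6}$$

*Step 2: $a<1$ and $\kappa=\infty$.* Here $\int_0^bxh\asymp u^2\ell(u)\asymp u/T$. Using $e^{\theta x}-1\le e^{\theta b}x/b$ in (6.6) gives $\beta T\le Ce^{\theta b}$, so $\theta b\to\infty$. Moreover,
$$m\le Ce^{\theta b}u^2\ell(u),\qquad \int_{1.05b}^{1.1b}xk\ge c\,e^{1.05\theta b}u^2\ell(u).$$
Hence $\Omega\to\infty$, and $\psi(u)\sim B$ by (4.12) and (4.14). The result follows from (6.5), (6.3) and (3.2).

*Step 3: $a<1$ and $\kappa<\infty$.* Apply $\psi\le C(\Psi_0+B)$ at each level in $[u/8,u]$. At these levels $\gamma>\alpha$ and $m\ge cu/T$. Together with (6.5), this gives $f\le CT/u$ on $[u/8,u]$. The arguments for (4.3) and (4.7) then give
$$\int_0^uf=O(T),\qquad V_\alpha*V_\alpha(z,z+1]\le CT^2/u\quad\text{for }u/2\le z\le u .$$
The calculation proving (4.4) also applies without a cap, and yields
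$$uf(u)=f*f(u)+\int_{[0,u)}(u-z)h(u-z)\,V_\alpha*V_\alpha(dz).$$
The first term is $O(T^2/u)=o(T)$. Summing over unit cells shows that, for small $\varepsilon$ and large $u$, the part of the integral with $u-z<\varepsilon u$ is at most $C\varepsilon^{1-a}T$. By (6.4), $\chi V_\alpha(u\,dz)/T\to w_\kappa(z)dz$ vaguely. Use (6.2) and (6.3) on the rest of the integral, and let $\varepsilon\downarrow0$, to get
$$\frac{\alpha\chi u f(u)}T\to\int_0^1w_\kappa*w_\kappa(z)\,\frac{a(1-z)^{-a}}{\Gamma(1-a)}\,dz=w_\kappa(1).$$
The equality holds because $zw_\kappa(z)$ has Laplace transform $as^{a-1}/(\kappa+s^a)^2$.

*Step 4: $a>1$.* Put $\delta=3(a-1)/4$ and fix $a'\in(1+\delta,a)$. The integrals $\int_0^\infty x^{a'}h$ are uniformly bounded. By convexity of $e^{\theta x}x^{j-a'}$,
$$\int_L^bx^je^{\theta x}h(x)\,dx\le C\big(e^{\theta L}L^{j-a'}+e^{\theta b}b^{j-a'}\big),\qquad j=0,1,\quad1\le L\le b. \tag{6.7}$$
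Differentiating (6.1) from the left at $\alpha$ gives
$$1/\alpha+\alpha\int_0^\infty xh=\chi\mu+O(\beta).$$
Since $\theta=O(u^{-1}\log u)$, (6.6) becomes
$$\beta(1+O(\theta))=\mu\theta+\mathcal E+o(1/u),\qquad \mathcal E=\frac\alpha\chi\int_0^b(e^{\theta x}-1-\theta x)h(x)\,dx. \tag{6.8}$$
Splitting the integral at $b\wedge\theta^{-1}$ and using (6.7), we have $0\le\mathcal E\le Ce^{\theta b}u^{-a'}+o(1/u)$.

Suppose first that $e^{\theta b}>u^\delta$ along the sequence. Then (6.8) gives
$$\beta u/\mu\ge(2\delta-o(1))\log u,\qquad \beta e^{-\theta b}\le u^{-1-\delta+o(1)} .$$
Since $2\delta>a-1$, both $e^{-\beta u/\mu}$ and $e^{-\theta u}$ are $o(\ell(u)/\beta^2)$. Now $e^{\alpha u}\Psi_0\le e^{-\theta u}$, so $\Psi_0=o(B)$ by (6.5). Hence $\psi(u)\sim B$ by (4.14), which is the required estimate.

Suppose instead that $e^{\theta b}\le u^\delta$. Then $\beta u=\mu\theta u+o(1)$ and $r,q\to0$. By (6.7) with $j=1$, we have $m=\chi\mu+o(1)$.

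Apply Lemma 6.1 to the laws with transforms $1/(1+\phi_b(\lambda-\gamma))$. Their means are $m$ and their renewal measures are $\delta_0+V$. By (6.1) they converge to the law with transform $1/(1+\phi(\lambda-\alpha))$ at $r=q=0$, whose mean is the limit of $\chi\mu$. This law is nonarithmetic, since (6.2) prevents $G$ from being supported on a lattice. Integrating $e^{-\gamma z}$ against $V(u+dz)$, we obtain
$$P(M_b>u)\sim P(M_b\ge u)\sim\frac{e^{-\gamma u}}{\alpha\chi\mu}\sim\frac{e^{-\alpha u-\beta u/\mu}}{\alpha\chi\mu}.$$
By (4.11) this is the behaviour of $\psi(u)-B$. If $\kappa=\infty$, add (6.5). If $\kappa<\infty$, both $e^{\alpha u}B$ and $\ell(u)/(\beta+1/u)^2$ are $O(u^2\ell(u))=o(1)$, and are negligible. ∎

## 7. The ruin time and the path to ruin

*Proof of Theorem 3.4.* The transform $E^{(u)}e^{-q\tau}$ is the ratio of the values of $\psi(u)$ at discount rates $q$ and $0$. We apply Theorem 3.3, recalling that $\chi$ is continuous in $(r,q)$.

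Taking $q=s/T$ gives the limit law in (i). Taking $q=s\beta$ and using (3.2) gives the limit $(1+s)^{-2}$, which proves (ii). In (iii), the ratio of the second term in Theorem 3.3 to the first tends to $e^y$. Taking $q=s/u$ therefore gives
$$\tau/u\Rightarrow\pi\delta_{1/\mu}+(1-\pi)\delta_0. \tag{7.1}$$

For the paths, let $\widetilde P$ have density $e^{\alpha X_t}$ on $\mathcal F_t$. Under $\widetilde P$, the Lévy measure is $\widetilde\Pi(dx)=e^{\alpha x}\Pi(dx)$. By the Markov property,
$$\frac{dP^{(u)}}{d\widetilde P}=e^{-\beta t}\,\frac{f(u-X^r_t)}{f(u)}\qquad\text{on }\mathcal F_t\cap\{\tau>t\}. \tag{7.2}$$

In (i), the positive tail of $\widetilde\Pi$ is regularly varying with index $-a$, and $T\widetilde\Pi((u,\infty))\to1/\Gamma(1-a)$. The remainder of the process after removing jumps larger than $1$ has finite mean, and $T=o(u)$. Thus $X^r_{T\cdot}/u\Rightarrow Y$ under $\widetilde P$. For $F\ge0$, (7.2), Theorem 3.3 and Fatou's lemma show that the lower limit of the left side of (3.3) is at least its right side.

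For $F=1$, the right side of (3.3) is continuous in $t>0$ and has Laplace transform
$$\frac{w_{\kappa+s}*w_\kappa(1)}{w_\kappa(1)}=\frac1s\Big(1-\frac{w_{\kappa+s}(1)}{w_\kappa(1)}\Big).$$
It is therefore the tail of the limit law of $\tau/T$. So (3.3) holds for $F=1$, and hence for all bounded continuous $F$.

In (iii), $\beta\asymp u^{-1}\log u$. Under $\widetilde P$, $X_1$ has mean $\mu$ and a finite absolute moment of some order greater than one. Fix $s\in(1/(2\mu),1/\mu)$. By the Marcinkiewicz–Zygmund law, the event
$$\Big\{\sup_{t\le su}|X^r_t-\mu t|\le u/\log^2u\Big\}$$
has $\widetilde P$-probability tending to one. For large $u$ it is contained in $\{\tau>su\}\subset\mathcal A$. On it, the density (7.2) at $t=su$ is at least $\pi-o(1)$, by Theorem 3.3. Together with (7.1), this proves the assertions given $\mathcal A$.

Finally, by (7.2) and compensation, the law of $(\rho,X^r_{\rho-},u-X^r_\rho)$ on $\{\rho<\tau\}$ is
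$$e^{-\beta t}dt\;\widetilde P\big(X^r_t\in dx,\ \rho\wedge\tau\ge t\big)\;\widetilde\Pi(u-x-dz)\,\frac{f(z)}{f(u)},\qquad z>0,\quad u-x-z>u/2 .$$
Put $(t,x,z)=(t',x',z')/\beta$, with the primed variables in a compact subset of $(0,\infty)^3$. By the law of large numbers, the $\widetilde P$-factor tends to $\delta_{\mu t'}(dx')$. Since
$$\widetilde\Pi((y_1,y_2])=\ell(y_1)-\ell(y_2)+\alpha\int_{y_1}^{y_2}\ell ,$$
the $\widetilde\Pi$-factor, multiplied by $\beta/(\alpha\ell(u))$, tends to $dz'$. Theorem 3.3 gives
$$f(z)\sim\frac{e^{-z'/\mu}}{\alpha\chi\mu},\qquad f(u)\sim\frac{\ell(u)}{(1-\pi)\chi\beta^2}.$$
The rescaled law therefore converges vaguely to
$$(1-\pi)\,e^{-t'}dt'\;\delta_{\mu t'}(dx')\;\mu^{-1}e^{-z'/\mu}dz'.$$

By the Markov property, $\tau-\rho$ is the conditioned ruin time from the reserve $z'/\beta$. By Theorem 3.3 with $q=s\beta$, its product with $\beta$ tends to $z'/\mu$ in probability, locally uniformly in $z'$. The limit measure has mass $1-\pi$ and arises from paths with $\tau=o(u)$. By (7.1), these paths account for all the limiting probability of $\mathcal A^c$. This proves the last assertion. ∎
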